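\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal P}

\title[A short proof for 2-primitive sets]{A short proof of the Erd\H{o}s conjecture for 2-primitive sets, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{primitive set, $k$-primitive set, critical exponent}

\begin{document}

\begin{abstract}
Call a set of integers exceeding 1 \emph{2-primitive} when none of its members divides the product of two distinct others. Chan, Lichtman, and Pomerance showed that, for $\lambda\ge0.7983$, the sum of $n^{-\lambda}$ over such a set is at most the same sum over the primes dividing its members. From this they deduced the Erd\H{o}s conjecture for 2-primitive sets. We give a short elementary proof, free of numerical computation, which works for all $\lambda\ge1/2$. This range is best possible. The same proof shows that the critical exponent for $k$-primitive sets is $1/k$ for every $k\ge2$.
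\end{abstract}

\maketitle

\section{Introduction and Statement of results}

Let $A$ be a set of integers exceeding 1, let $\PP(A)$ consist of the primes that divide at least one member of $A$, and put
\[
f(A)=\sum_{n\in A}\frac1{n\log n}.
\]
One calls $A$ \emph{primitive} when none of its members is a multiple of another. In 1935 Erd\H{o}s \cite{E35} found that $f$ is bounded on primitive sets, and he later conjectured that its largest value is taken at the set of primes.

For $k\ge2$, call $A$ \emph{$k$-primitive} when $|A|\ge k+1$ and $a\nmid b_1\cdots b_k$ for all distinct $a,b_1,\dots,b_k\in A$. The counting functions of these sets were studied by Erd\H{o}s \cite{E38} for $k=2$, and in \cite{CGS,C11,PS} for larger $k$. In 2020 Chan, Lichtman, and Pomerance \cite{CLP} established the conjecture for 2-primitive sets, in the following form.

\begin{thm}[\cite{CLP}]\label{thm:erdos}
If $A$ is $2$-primitive, then $f(A)\le f(\PP(A))$.
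\end{thm}

They obtained this from a stronger result, that every 2-primitive set $A$ satisfies
\begin{equation}\label{eq:main}
\sum_{\substack{a\in A\\a\le x}}\frac1{a^\lambda}\ \le\ \sum_{\substack{p\in\PP(A)\\p\le x}}\frac1{p^\lambda}\qquad\text{for all }x\ge2,
\end{equation}
provided that $\lambda\ge0.7983$. Their proof combines the Erd\H{o}s--Szekeres theorem, a theorem of Banks and Martin \cite{BM}, explicit prime number estimates, and numerical computation.

The full conjecture has since been proved by Lichtman \cite{L}. A shorter proof is due to Alexeev et al.\ \cite{ABL}, and the two papers together give $f(A)\le f(\PP(A))$ for every primitive $A$. These results do not give \eqref{eq:main}, which holds for all primitive sets only when $\lambda\ge1.1403\cdots$; see \cite{BM}.

The purpose of this note is to give a simple proof of \eqref{eq:main}. It applies to a wider range of $\lambda$, and to all $k\ge2$ at once.

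\begin{thm}\label{thm:main}
Let $k\ge2$ and $\lambda\ge1/k$. Then \eqref{eq:main} holds for every $k$-primitive set $A$. In particular, it holds for every $2$-primitive set when $\lambda\ge1/2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:erdos} given Theorem \ref{thm:main}]
As in \cite{BM,CLP2}, we use $\int_1^\infty n^{-\lambda}\,d\lambda=1/(n\log n)$. Integrate \eqref{eq:main} over $\lambda\ge1$, and then let $x\to\infty$.
\end{proof}

The \emph{critical exponent} $\tau_k$ is the infimum of those $\lambda\ge0$ for which \eqref{eq:main} holds for all $k$-primitive $A$. The bounds obtained in \cite{CLP} and its sequel \cite{CLP2} are
\[
\frac12\le\tau_2\le0.7983,\qquad \frac1k\le\tau_k\le\frac{1.5}{\log p_k},
\]
where $p_k$ is the $k$th prime. Finding $\tau_2$, and narrowing the gap for general $k$, are posed as open problems in \cite{CLP2}. Theorem \ref{thm:main} settles both.

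\begin{cor}
For every $k\ge2$ we have $\tau_k=1/k$.
\end{cor}

For completeness we recall the known example behind the lower bound (compare \cite{E38,PS,CLP2}). Take a prime $\ell>k$, and index the first $(k+1)\ell$ primes as $q_{i,u}$ with $0\le i\le k$ and $u\in\mathbb Z/\ell\mathbb Z$. Let $A$ consist of the $\ell^2$ products $\prod_{i=0}^kq_{i,u+iv}$ with $u,v\in\mathbb Z/\ell\mathbb Z$. Each has $k+1$ prime factors and any two share at most one, so $A$ is $k$-primitive. For $0\le\lambda<1/k$, Chebyshev's bound $q_{i,u}\ll_k\ell\log\ell$ gives
\[
\sum_{a\in A}a^{-\lambda}\gg_k\frac{\ell^2}{(\ell\log\ell)^{(k+1)\lambda}},
\qquad\text{while}\qquad
\sum_{p\in\PP(A)}p^{-\lambda}\ll_k\ell^{1-\lambda}.
\]
Thus \eqref{eq:main} fails for large $\ell$. On adjoining the remaining primes to $A$, we see that it also fails with the right side taken over all $p\le x$, which is the form used to define $\tau_k$ in \cite{CLP2}.

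\medskip

The proof of Theorem \ref{thm:main} uses only unique factorization and the inequality of the arithmetic and geometric means. We attach to each $a\in A$ a list of $k$ divisors, each dividing few members of $A$, and we bound $a^{-\lambda}$ by their average weight. These weights are then summed over the tree in which the parent of an integer is found by deleting its least prime factor.

Two parts of this plan have precedents. Representing a member of $A$ by a factor that the other members lack is an idea of Erd\H{o}s \cite{E38}. It is also used in \cite{CLP,CLP2}, and it corresponds to the ``own subsets'' of cover-free families \cite{EFF}. Versions that compare multiplicities, as our Lemma \ref{lem:count} does, appear in Pach and S\'andor \cite{PS} and Chojecki \cite{Ch}. Bounding a sum by means of a weight that does not increase from a parent to its children is implicit in \cite{E35}, where the largest prime factor is deleted. This is developed in \cite{ABL} under the name of sub-invariant weights. What appears to be new here is the choice of divisors in Lemma \ref{lem:split}, together with the weight \eqref{eq:w} that fits it.

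\section{Combinatorial Lemmas}

Fix $k\ge2$ and a $k$-primitive set $A$, finite or infinite. For $n>1$, let $p(n)$ be the least prime factor of $n$, and put $n^*=n/p(n)$. We write $v_p(n)$ for the exponent of the prime $p$ in $n$.

\begin{lem}\label{lem:split}
For each $a\in A$ there are a prime $p$, distinct members $b_1,\dots,b_k$ of $A\setminus\{a\}$, and divisors $d_i\mid b_i$ such that
\begin{enumerate}
\item[(i)] $p\,d_1\cdots d_k$ divides $a$, and no $d_i$ has a prime factor less than $p$;
\item[(ii)] for each $i$, every member of $A$ divisible by $pd_i$ lies in $\{a\}\cup\{b_j:j\ne i\}$;
\item[(iii)] $v_p(b_i)<v_p(a)$ for each $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that an integer is \emph{covered} if it divides a product of $k$ distinct members of $A\setminus\{a\}$. Then $1$ is covered and $a$ is not. Multiply together the prime factors of $a$ one at a time, with multiplicity and from largest to smallest, and stop as soon as the product is not covered. Write this product as $pu$, where $p$ is the last prime used. Since $u$ is covered, it divides some such product $b_1\cdots b_k$, and so $u=d_1\cdots d_k$ with $d_i\mid b_i$. This gives (i).

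If $pd_i$ divided some $c\in A$ outside $\{a\}\cup\{b_j:j\ne i\}$, then $pu$ would divide $c\prod_{j\ne i}b_j$ and so be covered. This gives (ii). Finally, $b_1\cdots b_k$ is divisible by $u$ but not by $pu$, so $v_p(b_1\cdots b_k)<v_p(pu)\le v_p(a)$. This gives (iii).
\end{proof}

Fix one such choice for each $a\in A$, and call $pd_1,\dots,pd_k$ the \emph{labels} of $a$. They need not be distinct. By (i), the label $m=pd_i$ has $p(m)=p$ and $m^*=d_i$. Let $t(m)$ be the total number of times that $m$ occurs as a label, over all $a\in A$.

Let $\delta(n)$ be the number of members of $A$ divisible by $n$, which may be infinite, and put
\[
g(n)=\min\{k,\ \delta(n)-1\}.
\]
Then $g(1)=k$, and $g(n)\ge0$ whenever $n$ divides a member of $A$.

\begin{lem}\label{lem:count}
For every $m>1$ we have $t(m)\le g(m^*)-g(m)$.
\end{lem}

\begin{proof}
Since $\delta(m^*)\ge\delta(m)$, we may assume that $m$ is a label of some $a\in A$. Let $p=p(m)$.

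First, $m$ is a label of no other $a'\in A$. Otherwise $m\mid a'$, so (ii) and (iii) give $v_p(a')<v_p(a)$, and by symmetry also $v_p(a)<v_p(a')$.

Hence $t(m)=|I|$, where $I=\{i:pd_i=m\}$ in the notation of Lemma \ref{lem:split} for $a$. By (ii), the multiples of $m$ in $A$ lie in $\{a\}\cup\{b_j:j\notin I\}$. So $g(m)=\delta(m)-1\le k-|I|$. Moreover, each $b_i$ with $i\in I$ is divisible by $m^*=d_i$ but not by $m$, so $\delta(m^*)\ge\delta(m)+|I|$. Thus both $k$ and $\delta(m^*)-1$ are at least $g(m)+|I|$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\lambda\ge1/k$, and for $m>1$ define
\begin{equation}\label{eq:w}
w(m)=\frac1{p(m)^{\lambda}\,(m^*)^{k\lambda}}=\frac{p(m)^{(k-1)\lambda}}{m^{k\lambda}}.
\end{equation}
In particular $w(p)=p^{-\lambda}$ for $p$ prime.

\begin{lem}\label{lem:weight}
For every $n>1$ we have $\sum_{m:\,m^*=n}w(m)\le w(n)$.
\end{lem}

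\begin{proof}
Let $p=p(n)$. The integers $m$ with $m^*=n$ are the products $qn$ with $q\le p$ prime, and $w(qn)=q^{-\lambda}n^{-k\lambda}$. So we must show that $\sum_{q\le p}q^{-\lambda}\le p^{(k-1)\lambda}$. For $j\ge2$ we have $j^{-1/2}\le\sqrt j-\sqrt{j-2}$. As every prime other than 2 is odd, it follows that
\[
\sum_{q\le p}q^{-1/2}\ \le\ 1+\sum_{\substack{3\le j\le p\\ j\text{ odd}}}\big(\sqrt j-\sqrt{j-2}\,\big)\ \le\ \sqrt p.
\]
Since $k\ge2$ and $\lambda\ge1/k$, we conclude that
\[
\sum_{q\le p}q^{-\lambda}\ \le\ \sum_{q\le p}q^{-1/k}\ \le\ p^{1/2-1/k}\sum_{q\le p}q^{-1/2}\ \le\ p^{1-1/k}\ \le\ p^{(k-1)\lambda}.\qedhere
\]
\end{proof}

Now fix $x\ge2$, and let $D$ be the finite set of integers in $(1,x]$ that divide some member of $A$. The primes in $D$ are exactly the primes $p\le x$ in $\PP(A)$.

If $a\in A$ and $a\le x$, then the labels $pd_1,\dots,pd_k$ of $a$ lie in $D$. By Lemma \ref{lem:split}(i) and the inequality of the means,
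\[
\frac1{a^\lambda}\ \le\ \frac1{p^\lambda(d_1\cdots d_k)^\lambda}\ \le\ \frac1k\sum_{i=1}^k\frac1{p^\lambda d_i^{k\lambda}}\ =\ \frac1k\sum_{i=1}^kw(pd_i).
\]
Summing over $a$ and applying Lemma \ref{lem:count}, we get
\begin{equation}\label{eq:first}
k\sum_{\substack{a\in A\\a\le x}}\frac1{a^\lambda}\ \le\ \sum_{m\in D}t(m)w(m)\ \le\ \sum_{m\in D}g(m^*)w(m)-\sum_{m\in D}g(m)w(m).
\end{equation}
In the first sum on the right, group the terms by $n=m^*$. If $m$ is prime, then $n=1$ and $g(n)=k$. Otherwise $n\in D$ and $g(n)\ge0$. So by Lemma \ref{lem:weight},
\begin{equation}\label{eq:second}
\sum_{m\in D}g(m^*)w(m)\ \le\ k\sum_{\substack{p\in\PP(A)\\p\le x}}\frac1{p^\lambda}+\sum_{n\in D}g(n)w(n).
\end{equation}
Substituting \eqref{eq:second} into \eqref{eq:first} and dividing by $k$ gives \eqref{eq:main}. \qed

\begin{remark}
The hypothesis $k\ge2$ is used only in Lemma \ref{lem:weight}. For $k=\lambda=1$ that lemma would require $\sum_{q\le p}1/q\le1$, which is false once $p\ge5$. This is the one point at which the argument breaks down for primitive sets in general.
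\end{remark}

\end{document}
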